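# Macdonald's Littlewood–Richardson coefficients and the adjoint varieties of $E_6$, $E_7$ and $E_8$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The structure constants of Macdonald polynomials factor into binomials when the classical Littlewood–Richardson coefficient is one. We determine them in the next case, where the stretched Littlewood–Richardson polynomial is linear, say $nN+1$. Up to a product of binomials, the structure constant is then the degree $n$ term of the $K$-theoretic $J$-function of the adjoint variety of $E_6$, $E_7$ or $E_8$. For multiplicity two this gives a subtraction-free rule with $42$, $286$ or $13110$ terms, and hence positivity for all $0<q,t<1$. The proof realizes every Macdonald structure constant as a value of a linear form on an enveloping algebra, and moves it by a Kac–Moody Weyl group.

## 1. Introduction and main results

The Littlewood–Richardson (LR) coefficients and their Macdonald analogues are defined by
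$$s_\mu s_\nu=\sum_\lambda c_{\mu\nu}^\lambda s_\lambda,\qquad P_\mu P_\nu=\sum_\lambda f_{\mu\nu}^\lambda(q,t)\,P_\lambda .$$
We have $f_{\mu\nu}^\lambda(q,q)=c_{\mu\nu}^\lambda$. The limit $q\to1$ with $t=q^\kappa$ gives the structure constants of Jack polynomials.

At $q=0$, Du, Jin and Lin [DJL] found an $\mathbb N[t,1-t]$-positive rule for the non-symmetric refinement of $f_{\mu\nu}^\lambda$, and asked what happens when $q$ is restored. Yip's alcove walk formula [Yi] covers all $q$, but it has signs. One expects $f^\lambda_{\mu\nu}(q,t)\ge0$ for $0<q,t<1$; see [St, Conjecture 8.3] and [Mat].

A *hook product* is a nonzero rational multiple of a Laurent monomial in $q,t$, times finitely many factors $(1-q^at^b)^{\pm1}$ with $(a,b)\in\mathbb N^2\setminus\{0\}$. It has no zeros or poles for $0<q,t<1$. Stanley conjectured a precise form of the next statement for Jack polynomials. Mickler has reported a formal proof, and Safonkin has announced an explicit formula.

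**Theorem 1.1** ([Mi2, Sa]). *If $c_{\mu\nu}^\lambda=1$, then $f_{\mu\nu}^\lambda(q,t)$ is a hook product.*

Small coefficients are recognized by their behaviour under stretching.

**Theorem 1.2** ([KTW, Ik, Sh]). *If $c_{\mu\nu}^\lambda=1$, then $c_{N\mu,N\nu}^{N\lambda}=1$ for all $N\ge1$. If $c_{\mu\nu}^\lambda=2$, then $c_{N\mu,N\nu}^{N\lambda}=N+1$.*

We call a triple *linear of slope $n\ge1$* if $c_{N\mu,N\nu}^{N\lambda}=nN+1$ for all $N$. Examples are all triples of multiplicity two, and all triples with three rows and $c^\lambda_{\mu\nu}\ge2$. Our aim is to compute $f_{\mu\nu}^\lambda$ for every linear triple.

Let $\Phi$ be a root system of type $E_6$, $E_7$ or $E_8$, with roots of square length $2$. For $\alpha\in\Phi$ put
$$\Omega_\alpha=\{\gamma\in\Phi:(\gamma,\alpha)=1\}.$$
The *adjoint variety* $X$ is the projectivized minimal nilpotent orbit of type $\Phi$. Its torus-fixed points $o_\alpha$ are indexed by the roots. The cotangent weights at $o_\alpha$ are $e^\alpha$ and the $e^\gamma$ with $\gamma\in\Omega_\alpha$.

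Let $\overline M_{\alpha,n}$ be the stack of one-pointed genus zero stable maps to $X$ of degree $n$ that send the marked point to $o_\alpha$. Let $L$ be its cotangent line bundle. The equivariant $J$-function of Givental and Lee [GL] has the coefficients
$$\mathcal J_{\alpha,0}=1,\qquad \mathcal J_{\alpha,n}=\frac1{1-q}\sum_{r\ge0}q^r\chi(\overline M_{\alpha,n},L^r)\quad(n\ge1).$$
These are rational functions of $q$ and the $e^\gamma$.

**Theorem 1.3.** *Let $(\lambda,\mu,\nu)$ be linear of slope $n$. There are a root system $\Phi$ of type $E_6$, $E_7$ or $E_8$, a hook product $\Pi$, and integral linear forms $\theta,\tau$ on the root lattice, such that*
$$f_{\mu\nu}^\lambda(q,t)=\Pi(q,t)\cdot\mathcal J_{\alpha,n}\Big|_{e^\gamma=q^{-\theta(\gamma)}t^{-\tau(\gamma)}} .$$
*Here $\alpha$ is the simple root at the branch node, $\theta(\alpha)=n$ and $\tau(\alpha)=1$. Every positive root $\gamma\in\Omega_\alpha$ satisfies $\theta(\gamma)\ge n$ and $\tau(\gamma)\ge1$.*

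Thus three universal functions account for all linear triples of a given slope, whatever the number of rows. They are invariant under the stabilizer of $\alpha$, which is $S_6$, $W(D_6)$ or $W(E_7)$. For the triple $(321,21,21)$, Mickler [Mi1] found a hidden $S_6$-symmetry attached to the Johnson graph $J(6,3)$. That graph is the graph of acute pairs in $\Omega_\alpha$ for $E_6$.

The root order makes $\Omega_\alpha$ a distributive lattice with $42$, $286$ or $13110$ maximal chains. Fix a shelling of these chains, and let $\operatorname{Des}(C)\subseteq C$ be the restriction set of the chain $C$.

**Corollary 1.1.** *Suppose that $c_{\mu\nu}^\lambda=2$, and put $w_\gamma=q^{1-\theta(\gamma)}t^{-\tau(\gamma)}$. There is a hook product $\Pi'$ such that, for $0<q,t<1$,*
$$f_{\mu\nu}^\lambda(q,t)=\Pi'(q,t)\sum_C\frac{\prod_{\gamma\in\operatorname{Des}(C)}w_\gamma}{\prod_{\gamma\in C}|1-w_\gamma|}>0,$$
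*where $C$ runs over the maximal chains of $\Omega_\alpha$. The Jack structure constant is positive for every $\kappa>0$.*

We do not prove positivity for $n\ge2$.

Several ideas in the proof come from elsewhere.

- The quiver description of LR coefficients is due to Derksen and Weyman [DW].
- Our constant terms are correlators of screening operators, as in [AOS], and Serre relations for such operators are standard [FT].
- Proposition 3.1 is a form of the Kajihara–Noumi duality [KN]. Its consequence for real roots parallels the product formulas in [DS, DKL].
- Characterizing a function at $t=q^k$ by its behaviour on hyperplanes follows Chalykh [Ch].

Section 2 collects preliminaries. Theorem 1.3 is proved in Sections 3 to 5, and Corollary 1.1 in Section 6. Section 7 contains some remarks.

## 2. Background and Preliminaries

### 2.1. Macdonald polynomials at $t=q^k$

Until Section 6, $k$ is a large even integer and $t=q^k$. Write $(z)_r=\prod_{i=0}^{r-1}(1-q^iz)$ and
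$$[y]=q^{y/2}-q^{-y/2},\qquad [r]!=[1]\cdots[r],\qquad B(y)=\frac{[y-1]\cdots[y-k+1]}{[k-1]!}.$$
We write $A\doteq A'$ if $A/A'$ is plus or minus a power of $q^{1/2}$, and CT for the constant term.

We use three facts from [Mac, Chapter VI]. The first is the Cauchy identity $\prod_{a,b}(z_aw_b)_k^{-1}=\sum_\pi Q_\pi(z)P_\pi(w)$. The other two hold in $p$ variables:
$$\frac1{p!}\operatorname{CT}\,P_\pi(z)Q_\rho(z^{-1})\prod_{a\ne b}(z_a/z_b)_k\doteq\delta_{\pi\rho}\prod_{i=1}^pB\bigl(\pi_i+(p-i+1)k\bigr),\tag{2.1}$$
$$P_\pi(z^{-1})=(z_1\cdots z_p)^{-r}P_{(r-\pi_p,\dots,r-\pi_1)}(z).\tag{2.2}$$

A function of $k$ is *admissible* if it is $\doteq$ a fixed nonzero rational number times a fixed product of factors $(q)_{a+kb}^{\pm1}$. In each factor we require either $b\ge1$ and $a\ge-1$, or $b=0$ and $a\ge0$.

Since $B(y)=-B(k-y)$, the factor $B(a+kb)$ is admissible if $a\ge0,\ b\ge1$, or if $a\le0,\ b\le0$. It vanishes for large $k$ if $a>0,\ b=0$, or if $a<0,\ b=1$.

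**Lemma 2.1.** *If $R\in\mathbb Q(q,t)$ and $R(q,q^k)$ is admissible, then $R$ is a hook product.*

*Proof.* For $b\ge1$ we have $(q)_{a+kb}=(q)_{kb-1}\prod_{i=0}^a(1-q^it^b)$. After dividing by a hook product, we may therefore assume that $R(q,q^k)\doteq\prod_{b\ge1}(q)_{kb-1}^{n_b}$.

Suppose that $b$ is the largest index with $n_b\ne0$. Then every primitive $j$-th root of unity with $k(b-1)<j<kb$ is a zero or a pole. Their number grows faster than $k$, while $R(q,q^k)$ has degree $O(k)$. Hence all $n_b$ vanish. So $\pm R(q,q^k)$ is a monomial for all large even $k$, and $\pm R$ is a monomial. ∎

### 2.2. Quivers

Take a tree with vertex set $I$. Let $\mathfrak g$ be its Kac–Moody algebra, with simple roots $\alpha_i$ and positive part $\mathfrak n$ generated by the $S_i$. An orientation gives a quiver with Euler form
$$\langle d,e\rangle=\sum_i d_ie_i-\sum_{i\to j}d_ie_j,\qquad (d,e)=\langle d,e\rangle+\langle e,d\rangle.$$

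A *weight* is a linear form on dimension vectors. For a weight $\zeta$, the slope of $e$ is $\zeta(e)/\sum_i e_i$. A representation is semistable (stable) if all its proper nonzero subrepresentations have weakly (strictly) larger slope. We write $SI(d)_\theta$ for the corresponding weight space of semi-invariants.

**(Q1)** ([Lu, §10], [Jo].) Multiply constructible functions by integrating over subrepresentations with respect to the Euler characteristic. The left factor is evaluated on the subrepresentation. The simple representations then generate $U(\mathfrak n)$, and its elements supported on indecomposables lie in $\mathfrak n$. The constant function on dimension $d$ is $\mathbf 1_d=\prod_i S_i^{d_i}/d_i!$, with heads of arrows written first.

**(Q2)** ([Re].) The indicator functions $\mathbf 1^{ss}_e$ of semistable representations lie in $U(\mathfrak n)$. We have $\mathbf 1_d=\sum\mathbf 1^{ss}_{e_1}\cdots\mathbf 1^{ss}_{e_s}$, summed over decompositions of $d$ with increasing slopes. A nonzero term satisfies $\langle e_a,e_b\rangle\le0$ for $a<b$. It is the indicator function of a stratum of codimension $-\sum_{a<b}\langle e_a,e_b\rangle$.

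**(Q3)** ([DW, §§3–5].) Suppose $SI(d)_\theta\neq0$. Then $d=\sum_j p_jd_j$, where the $d_j$ are linearly independent Schur roots. Each has $\theta(d_j)=0$ and a $\theta$-stable general representation, and $\langle d_i,d_j\rangle=0$ for $i<j$. Moreover
$$SI(d)_{N\theta}\cong\bigotimes_j\operatorname{Sym}^{p_j}SI(d_j)_{N\theta}.$$

### 2.3. Roots and adjoint varieties

The set $\Omega_\alpha$ has $2m$ elements, where $m=10,16,28$ is the Coxeter number minus two. It is one orbit of the stabilizer $W_\alpha$, and it is the weight set of a minuscule representation of $\Phi_\alpha=\Phi\cap\alpha^\perp$.

A *transversal* contains one root from each pair $\{\gamma,\alpha-\gamma\}\subset\Omega_\alpha$. For $\gamma\in\Omega_\alpha$ put $\Gamma(\alpha,\gamma)=\Omega_\alpha\cap\Omega_\gamma$. Then $\{\gamma\}\cup\Gamma(\alpha,\gamma)$ is a transversal, and
$$\alpha-\Gamma(\alpha,\gamma)=\Gamma(\alpha,\alpha-\gamma),\qquad\sum_{\beta\in\Gamma(\alpha,\gamma)}\beta=\tfrac{m-1}3(\alpha+\gamma).\tag{2.3}$$
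The sum lies in the span of $\alpha$ and $\gamma$, because the roots orthogonal to this plane span its orthogonal complement.

**Lemma 2.2.** *Let $\alpha$ be the branch simple root, and let $H$ be the set of positive roots in $\Omega_\alpha$. Every maximal chain of $\Omega_\alpha$ has exactly $m/2$ elements in $H$. The sum of any transversal lies in $2\mathbb Z\Phi+\mathbb Z\alpha$.*

*Proof.* Let $\rho$ and $\rho_\alpha$ be the half-sums of positive roots of $\Phi$ and $\Phi_\alpha$. Let $\alpha_1,\alpha_2,\alpha_3$ be the neighbours of $\alpha$.

The three roots $\alpha_i+\alpha+\alpha_j$ with $i\neq j$ are simple in $\Phi_\alpha$, so $(\rho_\alpha,\alpha_i)=\frac12$ for $i=1,2,3$. On the remaining simple roots other than $\alpha$, the form $\rho_\alpha$ takes the value $1$. Hence $(\rho_\alpha,\gamma)$ is positive on $H$ and negative on $\alpha-H$. Along a maximal chain it takes each value $-\frac{m-1}2,\dots,\frac{m-1}2$ once. This proves the first claim.

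These values also give $\rho_\alpha=\rho+\alpha/2-2\varpi$, where $\varpi\in\mathbb Z\Phi$ is the fundamental weight of $\alpha$. Since $2\rho-2\rho_\alpha=\alpha+\sum_H(2\gamma-\alpha)$, we get $\sum_H\gamma=2\varpi+(m/2-1)\alpha$. Changing the transversal adds vectors $\alpha-2\gamma$. ∎

For a linear form $x$, let $\mathcal J_{\alpha,n}(x)$ denote the value at $e^\beta=q^{-x(\beta)}$. We write $\operatorname{ord}$ for the order of vanishing at $q=0$.

**Lemma 2.3.** *Let $n\ge1$.*

*(a) Apart from factors $1-q^r$, and factors $1-q^re^\alpha$ with $r\le n$, the only poles of $\mathcal J_{\alpha,n}$ are simple poles at $q^re^{\gamma'}=1$, where $\gamma'\in\Omega_\alpha$ and $1\le r\le n$.*

*(b) On such a divisor, with $\gamma=\alpha-\gamma'$,*
$$(1-q^re^{\gamma'})\mathcal J_{\alpha,n}=\frac{\mathcal J_{\gamma,n-r}}{\prod_{i=1}^{r-1}(1-q^{-i})\cdot(q)_r\cdot\prod_{\beta\in\Gamma(\alpha,\gamma')}(qe^\beta)_r}.$$

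*(c) If $x(\alpha)>n$ and $\omega$ is generic subject to $\omega(\alpha)=0$, then $\operatorname{ord}\mathcal J_{\alpha,n}(x+s\omega)\to+\infty$ as $s\to+\infty$.*

*Proof.* The stack $\overline M_{\alpha,n}$ is smooth, proper and connected [KP]. Parts (a) and (b) are the fixed point recursion of [GL]; we check the coefficient.

On a fixed component where the marked point lies on a contracted curve, $L$ has weight $1$. Otherwise the marked point lies on an $r$-fold cover of an invariant curve with cotangent weight $e^{\gamma'}$ or $e^\alpha$, and $L^r$ is constant. The coefficients of $\mathcal J_{\alpha,n}$ in $q$ are characters, so localization gives (a).

The line with weight $e^{\gamma'}$ joins $o_\alpha$ to $o_\gamma$. At the pole we have $L=q^{-1}$. In $K$-theory, the tangent bundle of $X$ restricts to this line as a sum of line bundles of degrees $(\beta,\gamma')$, for $\beta\in\Omega_\alpha\cup\{\alpha\}$. The contributions of $\beta=\alpha$ and $\beta=\gamma$ cancel. So the deformations of the cover that fix $o_\alpha$ have the conormal weights
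$$q^{i-r}\quad(1\le i\le2r,\ i\ne r),\qquad q^ie^\beta\quad(1\le i\le r,\ \beta\in\Gamma(\alpha,\gamma')).$$
The rest of the curve, together with the smoothing of the node, contributes $\mathcal J_{\gamma,n-r}$. This proves (b).

For (c), each localization term has order bounded below. Its order tends to $+\infty$ if $L$, or some conormal weight, has order tending to $-\infty$. Suppose that no conormal weight does. Then the component lies in the $\omega$-fixed locus that attracts an open set. There the order of $L$ is at most the order of the weight of any nonzero section of $L$. The cotangent vectors at $o_\alpha$ give such sections, of weights $e^\gamma$ for $\gamma\in\Omega_\alpha$, and some of these have $\omega(\gamma)>0$. ∎

## 3. Proof of Theorem 1.3, Part I

In this section we define a linear form on $U(\mathfrak n)$ and determine how the Weyl group acts on it. The results apply to all triples.

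Put
$$\phi_{ii}(z,w)=\prod_{r=0}^{k-1}(z-q^rw)(z-q^{-r}w),\qquad\phi_{ij}(z,w)=\prod_{r=0}^{k-1}\bigl(z-q^{r-(k-1)/2}w\bigr)^{-1}$$
for adjacent $i,j$, and $\phi_{ij}=1$ for distinct non-adjacent $i,j$. As $k$ is even, each $\phi_{ij}$ is symmetric in $z$ and $w$. For an integral weight $x$, define
$$\langle S_{i_1}\cdots S_{i_l}\rangle_x=\operatorname{CT}\prod_az_a^{\,k-x(\alpha_{i_a})}\prod_{a<b}\phi_{i_ai_b}(z_a,z_b),\tag{3.1}$$
expanded for $|z_1|\ll\dots\ll|z_l|$. We call $i_a$ the colour of $z_a$. Set
$$D_x(e)=x(e)-\tfrac k2(e,e).$$

**Lemma 3.1.** *(a) Formula (3.1) defines a linear form on $U(\mathfrak n)$.*

*(b) Let $u$ have degree $e$. If $D_x(e)<0$, then $\langle uu'\rangle_x=0$. If $D_x(e)=0$, then $\langle uu'\rangle_x=\langle u\rangle_x\langle u'\rangle_{x-k(\cdot,e)}$.*

*(c) For $u\in\mathfrak g_d$, the function $\langle u\rangle_x$ on the hyperplane $D_x(d)=0$ is a polynomial in the $x(\alpha_i)$ and the $q^{\pm x(\alpha_i)/2}$.*

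*Proof.* The integrand does not depend on the order of the letters. So a commutator with $S_i$ is computed by taking minus the sum of the residues in an annulus.

For non-adjacent letters there are no poles. For $[S_i,S_j]$ the poles are at $z=q^rw$ with $|r|\le(k-1)/2$. After such a residue is taken, $\phi_{ii}$ cancels all $k$ poles of a second variable of colour $i$. This gives the Serre relations, and (a).

Iterated residues at points $z_a=q^{r_a}z$ give (c). For (b), note that the lowest total degree of the integrand in the variables of $u$ is $-D_x(e)$. ∎

Now orient the tree and take $x=\theta+k\langle\cdot,d\rangle$ with $\theta(d)=0$. Then
$$D_x(e)=\theta(e)+k\langle e,d-e\rangle.$$
Rescale the variables of each colour by a power of $q^{(k-1)/2}$. This gives
$$\langle\mathbf 1_d\rangle_x=\frac{\pm q^{c+\ell(\theta)}}{\prod_i d_i!}\operatorname{CT}\frac{\prod_{i,a}z_{ia}^{-\theta(\alpha_i)}\prod_i\prod_{a\ne b}(z_{ia}/z_{ib})_k}{\prod_{i\to j}\prod_{a,b}(z_{jb}/z_{ia})_k}.\tag{3.2}$$
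Here $c$ does not depend on $\theta$, and $\ell(\theta)=\sum_ia_id_i\theta(\alpha_i)$, where the $a_i$ depend only on $k$ and the quiver. The constant term is a polynomial in $q$. By Weyl's integration formula, its value at $q=0$ is $\prod_i d_i!\cdot\dim SI(d)_\theta$.

**Lemma 3.2.** *For every triple with $|\lambda|=|\mu|+|\nu|$ there are a star-shaped quiver with three arms, and $d,\theta$, such that $\dim SI(d)_{N\theta}=c_{N\mu,N\nu}^{N\lambda}$ and $\langle\mathbf 1_d\rangle_x$ is an admissible multiple of $f_{\mu\nu}^\lambda(q,q^k)$.*

*Proof.* Choose $p$ at least the length of each partition. Give each arm the dimensions $1,2,\dots,p$, with arrows pointing to the common vertex of dimension $p$. Attach to the arms the partitions $\mu$, $\nu$ and $(\lambda_1-\lambda_p,\dots,\lambda_1-\lambda_1)$. On the arm of $\pi$, let $\theta$ take the value $\pi_{r+1}-\pi_r$ at the vertex of dimension $r<p$. The condition $\theta(d)=0$ fixes the remaining value. The first assertion is the description in [DW, §7].

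Integrate (3.2) along each arm, using the Cauchy identity and (2.1). The arm of $\pi$ gives $P_{\pi-(\pi_p^p)}$ in the central variables, times admissible factors. By (2.2), the last integral pairs $P_\mu P_\nu$ with $P_\lambda$. Now use (2.1) and the admissibility of $Q_\lambda/P_\lambda$. ∎

The sum $\mathfrak n[i]$ of the positive root spaces other than $\mathbb CS_i$ is generated by the $S_j$ and $[S_i,S_j]$ with $j\ne i$. Let $T_i$ be the lift of the reflection $s_i$ to $\mathfrak g$ that satisfies $T_i[S_i,S_j]=S_j$ and $T_iS_j=-[S_i,S_j]$ for adjacent $j$.

**Proposition 3.1.** *Let $u\in U(\mathfrak n[i])$ have degree $d$ with $(d,\alpha_i)\ge0$, and put $y=x(\alpha_i)$.*

*(a) We have*
$$\langle u\rangle_x=\prod_{j=0}^{(d,\alpha_i)-1}B(y-jk)\cdot\langle T_iu\rangle_{s_ix}.$$

*(b) Multiply the integrand of $\langle u\rangle_x$ by a polynomial that is symmetric in each colour. The result is the same product of $B$'s times a linear combination of constant terms of this kind for $T_iu$ and $s_ix$. The coefficients are rational in $q^y$.*

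*Proof.* Take $u$ to be a monomial in the generators. Let $w_1,\dots,w_{p+p'}$ be the variables of the colours adjacent to $i$. Let $A$ index the $p$ variables that belong to letters $[S_i,S_j]$. Then $(d,\alpha_i)=p-p'$.

Integrating the variables of colour $i$ gives a function $\psi_A(y)$. It is $(-1)^p$ times the sum of the residues, with one $z$ near each $w_a$ for $a\in A$, of
$$\prod_az_a^{k-y}\frac{dz_a}{z_a}\prod_{a<b}\phi_{ii}(z_a,z_b)\prod_{a,b}\phi_{ij}(z_a,w_b).$$
Part (a) follows from the identity
$$\psi_A(y)=(-1)^{p'}\prod_{j=0}^{p-p'-1}B(y-jk)\cdot\Bigl(\prod_bw_b\Bigr)^{-y}\psi_{A^c}(-y).\tag{3.3}$$

Sum each side over all $A$ of size $p$. Two $z$'s near the same $w$ contribute nothing, so each sum is an integral over a small circle minus a large circle. Let $y\gg0$ and $r=y-pk$. Then only the small circle contributes to $\psi_A(y)$, and only the large one to $\psi_{A^c}(-y)$. The Cauchy identity and (2.1) give
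$$\sum_A\psi_A(y)\doteq\prod_{l=1}^pB(r+lk)\Bigl(\prod_b w_b\Bigr)^{-pk}P_{(r^p)}(w^{-1}),$$
$$(-1)^{p'}\sum_A\psi_{A^c}(-y)\doteq\prod_{l=1}^{p'}B(r+lk)\,P_{(r^{p'})}(w).$$
Both are equalities. No sign arises because $k$ is even, and no power of $q$ arises because all terms are invariant under $q^{1/2}\mapsto q^{-1/2}$. By (2.2), the sum of (3.3) over $A$ holds.

Each side of (3.3) is $\prod_{a\in A}w_a^{-y}$ times a Laurent polynomial in $q^{y/2}$. Linear independence of exponentials now gives (3.3) for each $A$ and all $y$.

For (b), insert $P_\pi(z)$ into $\psi_A(y)$. This replaces $P_{(r^{p'})}(w)$ by $P_{(r^{p'},\pi)}(w)$, up to a factor rational in $q^r$. Inserting $P_\rho(z)$ into $\psi_{A^c}(-y)$ gives $P_{(r^{p'})+\rho}(w)$ in the same way.

By the Pieri rule, $e_{\pi'}P_{(r^{p'})+\rho}$ is a nonzero multiple of $P_{((r^{p'})+\rho,\pi)}$, plus terms in which $\pi$ is smaller in size or in dominance order. All coefficients are rational in $q^r$. By induction, $P_{(r^{p'},\pi)}$ is a combination of such products. Clear denominators and separate the sets $A$ as before. ∎

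## 4. Proof of Theorem 1.3, Part II

In this section the tree is the extended Dynkin diagram of $\Phi$. Let $0$ be the extending vertex, $\varphi$ the highest root of $\Phi$, and $\delta=\varphi+\alpha_0$.

The root space $\mathfrak g_\delta$ is a copy of the Cartan subalgebra of type $\Phi$. So each $\gamma\in\Phi$ gives an element $h_\gamma\in\mathfrak g_\delta$, additive in $\gamma$. For $\gamma>0$ we have $h_\gamma=\pm[S_\gamma,S_{\delta-\gamma}]$, where the $S_\beta$ are Chevalley root vectors. For $x(\delta)=0$ put
$$F_\gamma(x)=\langle h_\gamma\rangle_x.$$
Then:

1. $F_\gamma$ is additive in $\gamma$.
2. $F_{w\gamma}(wx)=F_\gamma(x)$ for $w\in W(\Phi)$, by Proposition 3.1(a).
3. $F_\gamma(x)=0$ if $|x(\gamma)|<k$, by Lemma 3.1(b), since $D_x(\gamma)$ and $D_x(\delta-\gamma)$ are both negative for $\gamma>0$.

Suppose that $x(\varphi)\ge k$. Then $D_x(\alpha_0)<0$, so $F_\varphi=\pm\langle S_\varphi S_0\rangle_x$.

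Reduce $\varphi$ to a simple root by $m$ reflections that lower the height. The inversions of this Weyl group element lie in $\Omega_\varphi$. No two of them sum to $\varphi$, since $\varphi$ is not an inversion. So they form a transversal. Proposition 3.1(a) and (2) now show that every $\alpha\in\Phi$ has a transversal $H_\alpha$ with
$$F_\alpha(x)=\prod_{\gamma\in H_\alpha}B(x(\gamma))\qquad\text{on }x(\alpha)=k.\tag{4.1}$$
Replacing one $\gamma$ by $\alpha-\gamma$ changes the sign. Thus (4.1) determines $H_\alpha$ up to an even number of such swaps, and does so $W(\Phi)$-equivariantly.

On the hyperplane $x(\alpha)=n+k$ define
$$G_{\alpha,n}(x)=\prod_{\gamma\in H_\alpha}\prod_{i=1}^{k+n-1}[x(\gamma)-i].$$
A swap multiplies this by $(-1)^{n+1}$, so $G_{\alpha,n}$ is well defined and equivariant.

**Theorem 4.1.** *Let $0\le n<k$. On the hyperplane $x(\alpha)=n+k$ we have*
$$F_\alpha(x)=C_n\,G_{\alpha,n}(x)\,\mathcal J_{\alpha,n}(x),\qquad C_n\doteq\frac{[k+n-1]!}{([k-1]!)^{m+1}} .$$

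*Proof.* For $\gamma\in\Omega_\alpha$, let $\varepsilon=\pm1$ be the parity of the number of swaps between $\{\gamma\}\cup\Gamma(\alpha,\gamma)$ and $H_\alpha$. It is the same for all pairs $(\alpha,\gamma)$, because $W(\Phi)$ is transitive on them. We prove the formula with
$$C_n=(-\varepsilon)^nq^{a(n)/2}\frac{[k+n-1]!}{([k-1]!)^{m+1}},\qquad a(n)=n-\tfrac{m-1}6\,n(n+2k-3).$$
We use induction on $n$. The case $n=0$ is (4.1). By (2), we may take $\alpha=\varphi$ when convenient.

*Step 1: $F_\alpha$ is a Laurent polynomial on the hyperplane.* In $\langle S_\varphi S_0\rangle_x$, integrate the last variable. This inserts a symmetric polynomial of degree $n$ into the integrand of $S_\varphi$. Apply Proposition 3.1(b) along the reduction of $\varphi$. It shows that $F_\varphi$ is $\prod_{\gamma\in H_\varphi}q^{x(\gamma)/2}$ times a rational function of the $q^{x(\alpha_i)}$.

By Lemma 3.1(c), this rational function is a Laurent polynomial. By Lemma 2.2, the half-powers in $F_\alpha$ and $G_{\alpha,n}$ combine to integer powers on the hyperplane.

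*Step 2: the poles of $F_\alpha/G_{\alpha,n}$.* Write $\alpha=\gamma+\gamma'$ with $\gamma,\gamma'\in\Omega_\alpha$. Then $F_\alpha=F_\gamma+F_{\gamma'}$.

If $n<x(\gamma')<k$, both terms vanish by (3). So $F_\alpha/G_{\alpha,n}$ has at most simple poles, at $x(\gamma')=r$ with $\gamma'\in\Omega_\alpha$ and $1\le r\le n$.

Put $j=n-r$. At such a pole $x(\gamma)=j+k$ and $F_{\gamma'}=0$. By induction,
$$F_\alpha=F_\gamma=C_j\,G_{\gamma,j}\,\mathcal J_{\gamma,j}.\tag{4.2}$$

Use the transversal $\{\gamma\}\cup\Gamma(\alpha,\gamma)$ for $\alpha$, and $\{\alpha\}\cup\Gamma(\alpha,\gamma)$ for $\gamma$. By (2.3), on this divisor,
$$\frac{G_{\alpha,n}}{[r-x(\gamma')]\,G_{\gamma,j}}=\varepsilon^r(-1)^{r-1}[r-1]!\,[r]!\,\frac{[k+j-1]!}{[k+n-1]!}\prod_{\beta\in\Gamma(\alpha,\gamma')}\prod_{i=1}^r[i-x(\beta)].$$

Now rewrite Lemma 2.3(b) using $1-q^y=-q^{y/2}[y]$. There are $(m+1)r$ binomials, including the polar one, and $m$ is even. By (2.3), their exponents add up to
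$$r+(m-1)\tbinom{r+1}2-\tfrac{m-1}3\,r(n+k+r)=a(n)-a(j).$$
All the brackets above cancel except the ratio $[k+j-1]!/[k+n-1]!$. We obtain
$$C_nG_{\alpha,n}\mathcal J_{\alpha,n}=C_jG_{\gamma,j}\mathcal J_{\gamma,j}$$
on the divisor. Together with (4.2) and Lemma 2.3(a), this shows that
$$R=F_\alpha/G_{\alpha,n}-C_n\mathcal J_{\alpha,n}$$
is a $W_\alpha$-invariant Laurent polynomial on the hyperplane.

*Step 3: $R=0$.* Take $\alpha=\varphi$, and orient the diagram so that $0$ is a source. Choose a generic integral weight $\omega$ with $\omega(\alpha_0)=\omega(\varphi)=0$, for which the indecomposable representation of dimension $\varphi$ is stable.

Expand $\mathbf 1_\varphi$ by (Q2). One term is a nonzero multiple of $S_\varphi$. Every other term begins with a factor of degree $e$ with $\omega(e)<0$. Put $x_0=k\langle\cdot,\varphi\rangle$, and note that $\mathbf 1_\delta=\mathbf 1_\varphi S_0$. For $s\gg0$, Lemma 3.1(b) gives, up to nonzero constants,
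$$\langle\mathbf 1_\delta\rangle_{x+s\omega}=F_\varphi(x+s\omega),\qquad\langle\mathbf 1_\varphi\rangle_{x_0+s\omega}=\prod_{\gamma\in H_\varphi}B\bigl(x_0(\gamma)+s\omega(\gamma)\bigr).$$

By (3.2), the first has order at least $s\ell(\omega)-O(1)$. The second has order $s\ell(\omega)+O(1)$ when $s$ is sufficiently divisible, since then $SI(\varphi)_{s\omega}\ne0$. Hence
$$\ell(\omega)=-\tfrac{k-1}2\sum_{\gamma\in H_\varphi}|\omega(\gamma)|.$$
On the other hand,
$$\operatorname{ord}G_{\varphi,n}(x+s\omega)=-s\,\tfrac{k+n-1}2\sum_{\gamma\in H_\varphi}|\omega(\gamma)|+O(1).$$
With Lemma 2.3(c), this gives $\operatorname{ord}R(x+s\omega)\to+\infty$.

So $\omega$ is positive on every exponent of $R$. But the set of exponents is $W_\alpha$-stable, and each orbit sums to zero modulo $\alpha$. Therefore $R=0$. ∎

## 5. Proof of Theorem 1.3, Part III

Let the triple be linear of slope $n$. Take the quiver, $d$, $\theta$ and $x=\theta+k\langle\cdot,d\rangle$ from Lemma 3.2.

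### 5.1. Splitting into stable factors

Write $d=\sum_jp_jd_j$ as in (Q3). The dimension of $SI(d_j)_{N\theta}$ grows like $N^{1-\langle d_j,d_j\rangle}$. So all $d_j$ are real roots except one. That one is isotropic, and it has $p_j=1$ and $\dim SI(d_j)_{N\theta}=nN+1$.

As the $d_j$ are linearly independent, there is a small generic perturbation $\zeta$ of $\theta$ for which their slopes increase. Apply (Q2) to $\zeta$. In a nonzero term, each partial sum $e=e_1+\dots+e_a$ has $\theta(e)\le0$ and $\langle e,d-e\rangle\le0$.

By Lemma 3.1(b), the term contributes only if all $\langle e_a,e_b\rangle$ with $a<b$ vanish. Only the open stratum has this property, and its type is $(p_1d_1,p_2d_2,\dots)$. Hence
$$\langle\mathbf 1_d\rangle_x=\prod_j\langle\mathbf 1^{ss}_{p_jd_j}\rangle_{x_j},\qquad x_j=\theta+k\bigl(\sigma_j+p_j\langle\cdot,d_j\rangle\bigr),\tag{5.1}$$
where
$$\sigma_j=\sum_{i>j}p_i\langle\cdot,d_i\rangle-\sum_{i<j}p_i\langle d_i,\cdot\rangle .$$

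We now fix one factor, drop the index $j$, and put $u=\mathbf 1^{ss}_{pd}$. The root $d$ is indivisible. Let $M$ be the moduli space of $\zeta$-stable representations of dimension $d$.

- If $d$ is real, $M$ is one exceptional representation $E$, and $u=\mathbf 1_E^p/p!$ with $\mathbf 1_E\in\mathfrak g_d$.
- If $d$ is isotropic, $M$ is a smooth projective unirational curve, so $M\cong\mathbb P^1$. Moreover $u\in\mathfrak g_d$.

Let $\mathcal C$ be the open convex cone of weights that vanish on $d$ and make every member of $M$ stable. Its closure contains $\theta$. It also contains $\langle\cdot,d\rangle-\langle d,\cdot\rangle$; for real $d$ this is [Sc, Theorem 6.1].

If $\operatorname{RHom}(V,V')=0$, then $V$ is semistable for $\langle\cdot,\dim V'\rangle$, and $V'$ is semistable for $-\langle\dim V,\cdot\rangle$. This applies to semistable representations of two different factors in (5.1). Hence $\sigma\in\overline{\mathcal C}$. In the isotropic case it also applies to two distinct members of $M$. So $\langle\cdot,d\rangle$ and $-\langle d,\cdot\rangle$ lie in $\overline{\mathcal C}$, which covers the remaining case of the previous paragraph.

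### 5.2. Reflecting to a minimal root

Apply reflections $s_{i_1},s_{i_2},\dots$ that lower the height of $d$ for as long as it stays positive. Call their product $w$. Then $wd$ is a simple root, or the imaginary root $\delta$ of an extended Dynkin subdiagram [Kac, Chapter 5]. In a star with three arms, such a subdiagram has type $\tilde E_6$, $\tilde E_7$ or $\tilde E_8$.

Put $\gamma_r=s_{i_1}\cdots s_{i_{r-1}}\alpha_{i_r}$. Proposition 3.1(a) gives $\langle u\rangle_x=\mathcal B\cdot\langle T_wu\rangle_{wx}$. Here $\mathcal B$ is the product, over $\gamma=\gamma_1,\gamma_2,\dots$, of the factors
$$B\bigl(\theta(\gamma)+kb\bigr),\qquad\sigma(\gamma)-p\langle d,\gamma\rangle<b\le\sigma(\gamma)+p\langle\gamma,d\rangle.\tag{5.2}$$

**Lemma 5.1.** *The product $\mathcal B$ is admissible.*

*Proof.* We first show that no $\eta\in\mathcal C$ vanishes on a $\gamma_r$. A member of $M$ is an $\eta$-stable module over the preprojective algebra. If $\eta(\alpha_i)\ne0$, the reflection functor turns it into an $s_i\eta$-stable module of dimension $s_id$ [Na, SY].

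Suppose instead that $\eta(\alpha_i)=0$, $(d,\alpha_i)>0$ and $d\neq\alpha_i$. Then the complex $V_i\to\bigoplus_jV_j\to V_i$ cannot be both injective on the left and surjective on the right. So the simple module at $i$ is a submodule or a quotient, which contradicts stability. Induction on $r$ proves the claim.

Thus each $\gamma=\gamma_r$ has constant sign on $\mathcal C$. Suppose it is positive. Then $\theta(\gamma)\ge0$, and the two endpoints in (5.2) have nonnegative sum. So the largest $b$ is at least $1$.

If $\theta(\gamma)=0$, every factor is admissible. If $\theta(\gamma)>0$, the value $b=0$ cannot occur. Otherwise $f_{\mu\nu}^\lambda(q,q^k)$ would vanish for all large even $k$, although $f_{\mu\nu}^\lambda(q,q)\ne0$. Hence every $b$ is at least $1$, and the factors are admissible.

If $\gamma$ is negative on $\mathcal C$, argue in the same way using $B(y)=-B(k-y)$. ∎

For real $d$, the remaining factor is a constant multiple of $\langle S_i^p/p!\rangle_{wx}$. This is admissible by (2.1) with $\pi=\rho=\emptyset$.

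### 5.3. The isotropic factor

Let $\mathcal V$ be a universal family on $M$, with fibres $V_z$. The two-term complex on $M\times M$ that computes $\operatorname{RHom}(V_z,V_{z'})$ is exact off the diagonal, because $\langle d,d\rangle=0$. Along the diagonal its cokernel is the tangent bundle of $M$. By Serre duality, the functor $\Psi=R\Gamma(M,\mathcal V\otimes-)$ is therefore fully faithful. This is the Bondal–Orlov criterion [BO].

Each $\Psi(\mathcal O(j))$ is thus an exceptional representation placed in degree $0$ or $1$. Choose $j$ so that
$$E_1=\Psi(\mathcal O(j)),\qquad E_2=\Psi(\mathcal O(j-1))[1]$$
are both representations, of dimensions $\beta_1$ and $\beta_2$.

There are no maps between $E_1$ and $E_2$, and $\operatorname{Ext}^1(E_1,E_2)=0$. The non-split extensions $0\to E_1\to V\to E_2\to0$ are exactly the $V_z$, and each $V_z$ contains $E_1$ once. Hence $u=[\mathbf 1_{E_1},\mathbf 1_{E_2}]$.

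The real roots $w\beta_1$ and $w\beta_2$ are orthogonal to $\delta$ and add up to $\delta$. So they are supported on the extended Dynkin subdiagram. Consequently $T_wu$ is a nonzero multiple of $h_\alpha$, where $\alpha\in\Phi$ is the class of $w\beta_1$ modulo $\delta$.

Put $\tau=\sigma+\langle\cdot,d\rangle\in\overline{\mathcal C}$, so that $x=\theta+k\tau$. Through $w$, weights that vanish on $d$ restrict to linear forms on $\mathbb Z\Phi$.

Modulo $d$, the vector $\beta_1$ equals $(\deg\mathcal V_i)_i$. So $\theta(\alpha)$ is the degree of the polarization $\bigotimes_i(\det\mathcal V_i)^{\theta(\alpha_i)}$, which is $n$. Next, $\langle\beta_1,d\rangle=\chi(\mathcal O(j),\mathcal O_z)=1$. Finally $\sigma(\beta_1)=0$, because the vanishing of RHom against the other factors passes from the $V_z$ to the image of $\Psi$. Thus $\tau(\alpha)=1$.

**Lemma 5.2.** *For generic $\eta\in\mathcal C$, the root $\alpha$ is the branch simple root of the positive system $\{\gamma\in\Phi:\eta(\gamma)>0\}$.*

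*Proof.* Let $Y$ be the moduli space of $\eta$-stable preprojective modules of dimension $d$. Reflection functors identify $Y$ with a moduli space for $\delta$, and they transform the classes of the tautological bundles by $w$ [Na, SY].

So $Y$ is the minimal resolution of the Kleinian singularity of type $\Phi$. By the McKay correspondence [GV], the degree vectors of its exceptional curves are the simple roots for $\eta$. The curves meet according to the Dynkin diagram. The curve $M\subset Y$ is the one with degree vector $\alpha$.

Scaling the reversed arrows gives a $\mathbb C^*$-action on $Y$ that scales the symplectic form with weight one. It fixes $M$ pointwise. It also fixes the branch curve pointwise, since that curve contains three fixed points. A pointwise fixed curve has normal weight one, so it attracts an open subset of $Y$. There can be only one such curve. ∎

It follows that no $\gamma\in\Omega_\alpha$ changes sign on $\mathcal C$. Indeed, on one side of such a wall both $\gamma$ and $\alpha-\gamma$ would be positive, and $\alpha$ would not be simple.

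For a positive $\gamma\in\Omega_\alpha$, the root $\alpha-\gamma$ is negative on $\mathcal C$. Since $\theta,\tau\in\overline{\mathcal C}$, we get $\theta(\gamma)\ge n$ and $\tau(\gamma)\ge1$.

These inequalities have two consequences. First, the substitution in Theorem 1.3 avoids the poles listed in Lemma 2.3(a). Second,
$$G_{\alpha,n}(x)\doteq\prod_{\gamma\in\Omega_\alpha,\ \gamma>0}\frac{(q)_{x(\gamma)-1}}{(q)_{x(\gamma)-k-n}}$$
is admissible.

Now combine Lemma 3.2, formula (5.1), Lemma 5.1 and Theorem 4.1. They show that $f_{\mu\nu}^\lambda(q,q^k)$ is an admissible multiple of $\mathcal J_{\alpha,n}(\theta+k\tau)$. Lemma 2.1 completes the proof of Theorem 1.3. ∎

## 6. Proof of Corollary 1.1

By Theorem 1.2, the triple is linear of slope $1$. The space $\overline M_{\alpha,1}$ of lines through $o_\alpha$ is the subadjoint variety, and $L=\mathcal O(1)$ [LM]. This variety is $\mathrm{Gr}(3,6)$, the spinor variety of $D_6$, or the Freudenthal variety of $E_7$.

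It is minuscule, so its coordinate ring has a basis indexed by the multichains of $\Omega_\alpha$ [Se]. Grouping the multichains by the shelling gives
$$\mathcal J_{\alpha,1}=\frac1{1-q}\sum_C\frac{\prod_{\gamma\in\operatorname{Des}(C)}w_\gamma}{\prod_{\gamma\in C}(1-w_\gamma)},\qquad w_\gamma=qe^\gamma.$$

Let $0<q,t<1$. The inequalities in Theorem 1.3 give $w_\gamma>1$ for positive $\gamma$, and $0<w_\gamma<1$ for negative $\gamma$. By Lemma 2.2, every term has the sign $(-1)^{m/2}$. This proves the formula, and shows that $f_{\mu\nu}^\lambda$ does not vanish on the open square. It equals $2$ on the diagonal, so it is positive.

Put $t=q^\kappa$ and let $q\to1$. The formula is asymptotic to $K(\kappa)(1-q)^e$, where $K(\kappa)>0$ and $e$ does not depend on $\kappa$. Taking $\kappa=1$ shows that $e=0$. ∎

**Example 6.1.** For $(321,21,21)$ the quiver is $\tilde E_6$ and $d=\delta$. Both $\theta$ and $\tau$ give the coefficient of $\alpha$ in a root. In the Jack limit, the twenty roots of $\Omega_\alpha$ carry the weights $|\theta(\gamma)-1+\kappa\tau(\gamma)|$:

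| weight | $3+2\kappa$ | $2+\kappa$ | $1$ | $\kappa$ | $1+2\kappa$ | $2+3\kappa$ |
|---|---|---|---|---|---|---|
| multiplicity | 1 | 4 | 5 | 5 | 4 | 1 |

Summing the reciprocal of the product of the weights over the $42$ maximal chains gives
$$\frac{6(2+11\kappa+2\kappa^2)}{\kappa^2(2+\kappa)^3(1+2\kappa)^3(3+2\kappa)(2+3\kappa)}.$$
The numerator is the irreducible factor of the Jack coefficient recorded in [Mi1].

## 7. Final remarks

Macdonald's automorphism $\omega_{q,t}$ shows that $f_{\mu\nu}^\lambda(q,t)$ and $f_{\mu'\nu'}^{\lambda'}(t,q)$ differ by a hook product. Theorem 1.3 therefore also covers the conjugates of linear triples. When $c_{\mu\nu}^\lambda=1$ there is no isotropic factor, and Section 5 recovers Theorem 1.1.

For $n\ge2$, positivity of $f_{\mu\nu}^\lambda$ is now reduced to the non-vanishing of $\mathcal J_{\alpha,n}$ on the region described in Theorem 1.3. We have not established this. Nor have we proved Stanley's coefficientwise conjecture in multiplicity two, because $\Pi'$ may have a denominator.

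Proposition 3.1 and the factorization (5.1) hold for every triple with $c^\lambda_{\mu\nu}>0$. It would be interesting to find the varieties that replace $X$ when the stretched polynomial has higher degree.

## References

[AOS] H. Awata, S. Odake, J. Shiraishi, Integral representations of the Macdonald symmetric polynomials, *Comm. Math. Phys.* 179 (1996).

[BO] A. Bondal, D. Orlov, Semiorthogonal decomposition for algebraic varieties, arXiv:alg-geom/9506012.

[Ch] O. Chalykh, Macdonald polynomials and algebraic integrability, *Adv. Math.* 166 (2002).

[DJL] J. Du, E. Y. Jin, X. Lin, Positivity for a $t$-analogue of refined Littlewood-Richardson rules, arXiv:2610.35708.

[DKL] H. Dinkins, V. Krylov, R. Lance, Slant sums of quiver gauge theories, arXiv:2510.02496.

[DS] H. Dinkins, A. Smirnov, Quasimaps to zero-dimensional $A_\infty$-quiver varieties, arXiv:1912.04834.

[DW] H. Derksen, J. Weyman, The combinatorics of quiver representations, *Ann. Inst. Fourier* 61 (2011).

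[FT] B. Feigin, I. Tipunin, Logarithmic CFTs connected with simple Lie algebras, arXiv:1002.5047.

[GL] A. Givental, Y.-P. Lee, Quantum $K$-theory on flag manifolds, finite-difference Toda lattices and quantum groups, *Invent. Math.* 151 (2003).

[GV] G. Gonzalez-Sprinberg, J.-L. Verdier, Construction géométrique de la correspondance de McKay, *Ann. Sci. École Norm. Sup.* 16 (1983).

[Ik] C. Ikenmeyer, Small Littlewood–Richardson coefficients, arXiv:1209.1521.

[Jo] D. Joyce, Configurations in abelian categories II, *Adv. Math.* 210 (2007).

[Kac] V. Kac, *Infinite Dimensional Lie Algebras*, 3rd ed., Cambridge, 1990.

[KN] Y. Kajihara, M. Noumi, Multiple elliptic hypergeometric series: an approach from the Cauchy determinant, *Indag. Math.* 14 (2003).

[KP] B. Kim, R. Pandharipande, The connectedness of the moduli space of maps to homogeneous spaces, in *Symplectic Geometry and Mirror Symmetry*, World Scientific, 2001.

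[KTW] A. Knutson, T. Tao, C. Woodward, The honeycomb model of $GL_n(\mathbb C)$ tensor products II, *J. Amer. Math. Soc.* 17 (2004).

[LM] J. M. Landsberg, L. Manivel, On the projective geometry of rational homogeneous varieties, *Comment. Math. Helv.* 78 (2003).

[Lu] G. Lusztig, Quivers, perverse sheaves, and quantized enveloping algebras, *J. Amer. Math. Soc.* 4 (1991).

[Mac] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford, 1995.

[Mat] K. Matveev, Macdonald-positive specializations of the algebra of symmetric functions: proof of the Kerov conjecture, *Ann. of Math.* 189 (2019).

[Mi1] R. Mickler, Hidden structure of Jack Littlewood-Richardson coefficients, arXiv:2605.10608.

[Mi2] R. Mickler, StanleyConjecture, Lean 4 formalization, github.com/ryanmickler/StanleyConjecture, 2026.

[Na] H. Nakajima, Reflection functors for quiver varieties and Weyl group actions, *Math. Ann.* 327 (2003).

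[Re] M. Reineke, The Harder–Narasimhan system in quantum groups and cohomology of quiver moduli, *Invent. Math.* 152 (2003).

[Sa] N. Safonkin, Remarks on Stanley's conjecture for Macdonald polynomials, arXiv:2612.37640.

[Sc] A. Schofield, General representations of quivers, *Proc. London Math. Soc.* 65 (1992).

[Se] C. S. Seshadri, Geometry of $G/P$, I, in *C. P. Ramanujam: A Tribute*, Springer, 1978.

[Sh] C. Sherman, Geometric proof of a conjecture of King, Tollu, and Toumazet, arXiv:1505.06551.

[St] R. P. Stanley, Some combinatorial properties of Jack symmetric functions, *Adv. Math.* 77 (1989).

[SY] Y. Sekiya, K. Yamaura, Tilting theoretical approach to moduli spaces over preprojective algebras, *Algebr. Represent. Theory* 16 (2013).

[Yi] M. Yip, A Littlewood–Richardson rule for Macdonald polynomials, *Math. Z.* 272 (2012).
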